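\documentclass[preprint,number,compress]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\kp}{\kappa}
\newcommand{\Ng}{N_{\mathrm{gr}}}

\begin{document}

\begin{frontmatter}

\title{Joint finite-size and interaction effects on the Bose-Einstein condensation temperature in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ideal Bose gas in a harmonic trap, the temperature at which the ground state holds a given fraction of the $N$ atoms is known to third order in $N^{-1/3}$. We extend this result to a gas with short-range repulsion of scattering length $a$, for any anisotropy. The term linear in $a$ is obtained exactly at finite $N$, and the remainder is bounded in the full many-body theory. The finite-size and interaction shifts do not simply add. At the onset of condensation there is a cross term of order $a/\ell$, with $\ell$ the oscillator length, which exceeds the product of the two shifts by a factor of order $N^{1/6}$. We give its coefficient explicitly. The remainder is of smaller order whenever $a$ is small compared with $N^{-1/3}$ thermal wavelengths.
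\end{abstract}

\end{frontmatter}

\section{Introduction}

In the thermodynamic limit, an ideal gas of $N$ bosons in a harmonic trap condenses at $k_BT_0=\hbar\tilde\omega\,(N/\z(3))^{1/3}$, where $\tilde\omega$ is the geometric mean of the trap frequencies \cite{Dalfovo}. Real gases depart from this value because $N$ is finite and because the atoms interact. To leading order,
\begin{equation}
\frac{T_c-T_0}{T_0}=-\frac{\z(2)}{2\z(3)}\,x_0+c_1\frac{a}{\Lambda_0},\qquad c_1\simeq-3.426 .
\label{classic}
\end{equation}
Here $x_0=\hbar\bar\omega/k_BT_0$, $\bar\omega$ is the arithmetic mean frequency, $a$ is the scattering length, and $\Lambda_0$ is the thermal wavelength $\Lambda=(2\pi\hbar^2/mk_BT)^{1/2}$ at $T_0$. The first term comes from \cite{GH,KvD} and the second from \cite{GPS}.

Each term has been refined with the other effect switched off. Arnold and Tom\'a\v{s}ik \cite{AT} found the second order in $a$ for an arbitrarily wide trap. Higher finite-size corrections for the ideal gas appear in \cite{KP,Noronha,Xie}. Since a finite system has no sharp transition, Noronha \cite{Noronha} worked with the temperature $T_\kp$ at which the ground state fraction equals $\kp$, and expanded it through order $x_0^3$.

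Less is known about the two effects together. Houbiers, Stoof and Cornell \cite{HSC} compared mean-field and fluctuation effects in a trap. Xiong \textit{et al} \cite{Xiong} derived both shifts in one calculation, but explicitly dropped the mixed terms. Soares, Pelster and Gammal \cite{SPG} recently developed first-order perturbation theory at fixed particle number. Rigorous many-body work includes the leading-order transition temperature in a trap \cite{DSY} and upper bounds on $T_c$ for the uniform gas \cite{SU,NNSS}. None of these results, to our knowledge, gives the mixed correction. It matters in practice, because the differential measurement of \cite{Smith} treats the two effects as independent, an assumption questioned in \cite{Briscese}. Whether a cross term exists was left open in \cite{Noronha}.

We show here that it does, by extending the result of \cite{Noronha} to the repulsive gas. Let $T_*$ be the ideal-gas value of $T_\kp$, let $\ell=(\hbar/m\bar\omega)^{1/2}$, and put $\eps_0=1/(\kp Nx_0)$. At the onset of condensation, where $\eps_0$ is of order one, and for $a/\Lambda_0$ below a small constant times $x_0$, we obtain
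\begin{equation}
\frac{T_\kp}{T_0}=\frac{T_*}{T_0}+c_1\frac{a}{\Lambda_0}
-\frac{4\z(2)\,\Phi(\eps_0)}{3\sqrt{2\pi}\,\z(3)}\,\frac{a}{\ell}
+O\!\left(\frac{ax_0}{\Lambda_0}+\frac{a^2}{\Lambda_0^2\sqrt{x_0}}\right).
\label{headline}
\end{equation}
For an isotropic trap, $\Phi(\eps)=-2\sqrt\pi\,\Gamma(\eps)/\Gamma(\eps-\frac12)$. Equation (\ref{headline}) follows from (\ref{main}) below, which holds for all $1/N\le\kp\le1/2$, and from its expansion (\ref{expansion}), which also gives the term of order $ax_0/\Lambda_0$. The derivation uses no mean-field, local density or pseudopotential approximation.

\section{Mixed finite-size and interaction corrections}

Let the pair potential $v$ be bounded, radial, non-negative and zero beyond a radius $R$. With $g=4\pi\hbar^2a/m$, we assume
\[
R\le C_v\,a,\qquad \textstyle\int v\le C_v\,g
\]
for a fixed constant $C_v$. Any potential of fixed shape, $v(r)=(\hbar^2/ma^2)v_1(r/a)$, qualifies, whether or not the Born approximation applies to it.

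As in \cite{Noronha}, the ensemble is grand canonical, $N$ is the mean particle number, and $\Ng$ is the mean occupation of the oscillator ground state $\phi$. Put $\nu=\kp N$, with $1\le\nu\le N/2$. We define $T_\kp$ as the highest temperature not above $2T_0$ at which some chemical potential gives mean number $N$ and $\Ng=\nu$.

Write $x=\hbar\bar\omega/k_BT$, $\lambda_i=\omega_i/\bar\omega$, $\lambda=(\lambda_1\lambda_2\lambda_3)^{1/3}$ and $z=e^{-\alpha}$, with $\alpha=(E_{\mathrm{gr}}-\mu)/k_BT$. We use units $\hbar=m=k_BT=1$, so that the frequencies are $x_i=\lambda_ix$, $g=4\pi a$ and $\Lambda=\sqrt{2\pi}$. Constants implied by $O$, $\lesssim$ and $\asymp$ depend only on the $\lambda_i$ and $C_v$.

With energies measured from $E_{\mathrm{gr}}$, the one-particle propagator is Mehler's kernel,
\begin{equation}
p_t(r,r')=d_t\exp\Bigl\{-\sum_i\frac{x_i}{4}\Bigl[\tanh\frac{x_it}{2}\,(r_i+r_i')^2+\coth\frac{x_it}{2}\,(r_i-r_i')^2\Bigr]\Bigr\},
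\label{mehler}
\end{equation}
where $d_t=\prod_i[x_i/\pi(1-e^{-2x_it})]^{1/2}$ and $p_\infty(r,r')=\phi(r)\phi(r')$. Its trace is $S_t=\prod_i(1-e^{-x_it})^{-1}$, and the ideal gas contains $N^0(\alpha)=\sum_{j\ge1}z^jS_j$ particles. A Gaussian integration gives
\begin{equation}
K_{jk}\equiv\int p_j(r,r)p_k(r,r)\,dr=\Bigl(\frac{\lambda x}{2\pi}\Bigr)^{3/2}(S_jS_kS_{j+k})^{1/2}.
\label{K}
\end{equation}
Note that $K_{jk}\le d_kS_j$.

For now let $x\le1$, $a\le1$ and $0<\alpha\le2$, and set
\[
n=1/\alpha,\qquad M=1+x^{3/2}n,\qquad L=n^{1/2}+x^{3/2}n^2 .
\]
Then $M\ln(2+n)+x^{1/2}n\lesssim L\lesssim Mn$. Since $d_t\lesssim t^{-3/2}+x^{3/2}$ and $S_t\lesssim(xt)^{-3}+1$, sums over unit-spaced values $t\ge1/2$ obey
\begin{equation}
\begin{aligned}
&\textstyle\sum z^td_t\lesssim M, &&\textstyle\sum tz^tS_t\lesssim x^{-3}+n^2,\\
&\textstyle\sum tz^td_t\lesssim L, &&\textstyle\sum t^2z^tS_t\lesssim x^{-3}\ln(2+n)+n^3 .
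\end{aligned}
\label{sums}
\end{equation}
Let $M_t$ and $L_t$ denote $M$ and $L$ with $n$ replaced by $n+t$. They bound the two sums on the left when the weight $z^s$ of each term is replaced by a cutoff $s\le t$. Also $M_t\le M(1+\alpha t)$ and $L_t\le L(1+\alpha t)^2$.

\paragraph{Loop representation}
Let $P^t_{rr'}$ be the Feynman-Kac measure on paths $\omega$ of duration $t$, with total mass $p_t(r,r')$. Take a Poisson collection $\eta$ of closed loops with intensity $\sum_k(z^k/k)\int dr\,P^k_{rr}$. Reweight it by the Boltzmann factor in which points whose times differ by an integer interact through $v$, and write $\langle\cdot\rangle$ for the normalized average. Ginibre's formula \cite{Ginibre} for the one-body density matrix is
\begin{gather}
\gamma(r,r')=\sum_{j\ge1}z^j\int P^j_{rr'}(d\omega)\,\langle e^{-X_j}\rangle,\qquad X_t=\int_0^tU_s\,ds,
\label{ginibre}\\
U_s=\sum_{1\le k\le s}v(\omega_s-\omega_{s-k})+\sum_{\omega'\in\eta}\ \sum_{l=0}^{|\omega'|-1}v(\omega_s-\omega'_{s+l}).\nonumber
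\end{gather}
Here $|\omega'|$ is the duration of a loop, and loops are continued periodically.

By the Mecke formula \cite{LP}, a sum over the loops of $\eta$ inside $\langle\cdot\rangle$ equals an integral over one added loop. This loop carries the Poisson intensity times the Boltzmann factor of its interaction with itself and with $\eta$. Since $v\ge0$, the mean of any non-negative sum over single loops is at most its ideal-gas value.

We start from the identity
\begin{equation}
1-e^{-X_j}=\int_0^jU_t\,e^{-X_t}\,dt .
\label{duhamel}
\end{equation}
Each term of $U_t$ is a \emph{contact} between $\omega$ and a partner $\omega'$.
\begin{itemize}
\item In an exchange contact the partner is the past of the path itself, $\omega'_s=\omega_{s-k}$ with $k\le t$.
\item In a direct contact it is a loop of duration $k$. The Mecke formula turns it into a free loop with measure $z^k\int dr\,P^k_{rr}$, the sum over $l$ cancelling $1/k$. Its interactions with itself, with $\eta$ and with $\omega$ up to time $t$ are then added to the exponent.
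\end{itemize}

\paragraph{One contact}
To obtain $N$ we close $\omega$ into a loop, and to obtain $\Ng$ we weight its ends with $\phi$. In either case two lines leave the contact and return to it. We denote their durations by $j$ and $k$, with $j=\infty$ for $\Ng$. Define
\[
\xi_s=\omega_{t-s}-\omega'_{t-s},\qquad V=\int_0^\tau v(\xi_s)\,ds,
\]
where $\tau=\min(\frac12,t)$ for a direct contact and $\tau=\min(\frac12,t-k)$ for an exchange contact. Thus $V$ is the part of the exponent that describes the recent history of the colliding pair. Let $[\,\cdot\,]$ denote integration over the free paths, without factors of $z$. We claim that
\begin{equation}
[v(\xi_0)e^{-V}]=gK_{jk}\bigl(1+O(a/\sqrt\tau)\bigr).
\label{contact}
\end{equation}

To prove this, continue the paths if necessary so that $\xi_s$ is defined for $s\le\frac12$. Let $y,y'$ be the two positions at the contact, and $r,r'$ the positions half a unit of time earlier. Their weight is
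\begin{equation}
p_{1/2}(r,y)\,p_{1/2}(r',y')\,p_{j-1/2}(y,r)\,p_{k-1/2}(y',r'),
\label{weight}
\end{equation}
with $y$ and $y'$ interchanged in the last two factors for an exchange contact. By (\ref{mehler}), this is a constant times $e^{-Q}$, where $Q$ is a non-negative quadratic form with bounded coefficients. Integrating out variables minimizes $Q$ over them, which preserves both properties. On the support of $v$, the weight of $\xi_0$ is therefore $K_{jk}(1+O(R^2))$.

In a harmonic trap the relative motion separates. Given $\xi_0$, the process $\xi_s$ is thus an oscillator path with a Gaussian terminal weight of the kind just described. Equivalently, it is a Brownian motion with generator $\nabla^2$ and a drift $b_s$ that is linear in $(\xi_s,\xi_0)$ with bounded coefficients. Hence $\xi_s$ is Gaussian with variances $\asymp s$. For $|\xi_0|\le R$, the increment $\xi_s-\xi_0$ is $O(\sqrt s)$ in every moment, and $\mathbb E|\xi_s|^{-p}\lesssim s^{-p/2}$ for $p<3$.

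Let $f$ be the zero-energy scattering solution, so that $\nabla^2f=vf$ and $f=1-a/|\xi|$ outside $R$. Its radial flux $|\xi|^2f'$ increases from $0$ to $a$. Therefore
\[
\textstyle\int vf=g,\qquad |\nabla f|\le a/|\xi|^2,\qquad 0\le1-f\le a/|\xi| .
\]
It\^o's formula gives
\[
\bigl|\mathbb E\bigl(e^{-V}f(\xi_\tau)\bigr)-f(\xi_0)\bigr|
\le\int_0^\tau\mathbb E\,|b_s\cdot\nabla f(\xi_s)|\,ds
\lesssim a\int_0^\tau\frac{ds}{\sqrt s},
\]
where we used $|b_s|\lesssim|\xi_s|+|\xi_s-\xi_0|$ and H\"older's inequality. Moreover $\mathbb E(1-f(\xi_\tau))\lesssim a/\sqrt\tau$. So $\mathbb E\,e^{-V}=f(\xi_0)+O(a/\sqrt\tau)$, and integration against $v(\xi_0)$ proves (\ref{contact}).

\paragraph{Two contacts}
We shall discard a non-negative part $Z$ of the exponent, using $0\le1-e^{-Z}\le Z$. The error is at most $[v(\xi_0)\langle Z\rangle]$, which is bounded by a sum of free diagrams with two contacts and four lines. The Gaussian integral over positions is largest when the arguments of both potentials vanish. Each diagram is therefore at most $(C_vg)^2$ times its value for point contacts. The second contact involves $\omega$ or $\omega'$, so there are only two shapes.
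\begin{itemize}
\item[(A)] A line of integer duration $l$ closes on the second contact. It is at most $d_l$. Removing it leaves a one-contact diagram (\ref{K}).
\item[(B)] All four lines join the two contacts. If these are separated by a time $s$ modulo 1, two durations equal $s$ and two equal $1-s$, modulo 1. Order them as $t_1\le t_2\le t_3\le t_4$. Bounding the two middle lines by their maxima gives at most $d_{t_2}d_{t_3}S_{t_4}$.
\end{itemize}
In (B) there are $O(t_2)$ choices of $t_1$ when $t_2\ge\frac12$. The case $t_2<\frac12$ arises only if the same two particles meet twice within half a unit of time. An earlier meeting of this kind belongs to $V$, and so never to $Z$.

\paragraph{The ground state occupation}
Weighting the ends with $\phi$ turns $\omega$ into a stationary Ornstein-Uhlenbeck process, and
\[
\Ng=\sum_{j\ge1}z^jq_j,\qquad q_t=\mathbb E\langle e^{-X_t}\rangle .
\]
This process is reversible, its transition density over a time $k$ is at most $d_k$, and the density of loops is $O(M)$. Consequently,
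\begin{equation}
\mathbb E\bigl(\langle U_s\rangle\mid\omega_{s'},\ s'\ge s\bigr)\lesssim gM_s .
\label{rate}
\end{equation}

By (\ref{duhamel}), $-dq_t/dt$ is a sum over contacts. Put $t'=t-\frac12$ for a direct contact and $t'=t-k-\frac12$ for an exchange contact, with $X_{t'}=0$ if $t'\le0$. Write the exponent as $X_{t'}+V+Z$. Keeping $X_{t'}$ is essential, since expanding it would produce errors that grow with the length of the path. We now make three replacements.

First, we discard $Z$. In shape (A), let $k_0$ be the duration of the finite line that remains. The second contact ranges over a time of at most $k_0+1$, and the diagram is at most $d_ld_{k_0}$. In shape (B), $t_4=\infty$ and $S_{t_4}=1$. Also $t_2\ge\frac12$, because the exponent contains nothing about $\omega$ after time $t$. Every finite line either carries its power of $z$ or is no longer than $t$. By (\ref{sums}), both shapes contribute $O(g^2M_tL_t)$.

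Second, we factorize. By the Markov property, what remains of each contact is $[w(\omega_{t'})v(\xi_0)e^{-V}]$, where
\[
w(r)=\mathbb E\bigl(\langle e^{-X_{t'}}\rangle\mid\omega_{t'}=r\bigr).
\]
We have $\int w\phi^2=q_{t'}$, and (\ref{rate}) gives $0\le1-w\lesssim gM_tt$. The point $\omega_{t'}$ is the variable $r$ of (\ref{weight}), with $j=\infty$. Condition on the differences $\Delta=(y-r,y'-r,r'-r)$, which determine the conditional mean of $v(\xi_0)e^{-V}$. By (\ref{mehler}), $r$ is then Gaussian with mean $O(|\Delta|)$ and variances $1/[2x_i(1+\vartheta_i)]$, where
\[
\vartheta_i=2\tanh(x_i/4)+\tanh\bigl(x_i(2k-1)/4\bigr)\lesssim\min(1,kx).
\]
Its law differs from $\phi^2$ in total variation by $O(\min(1,kx)+x^{1/2}|\Delta|)$. The two factors $p_{1/2}$ confine $\Delta$, so that $[v(\xi_0)(1+|\Delta|)]\lesssim gd_k$. Replacing $w$ by $q_{t'}$ therefore costs at most a constant times
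\[
g^2M_t\,t\sum_k(z^k+1_{k\le t})\,d_k\bigl(\min(1,kx)+x^{1/2}\bigr)
\lesssim g^2M_t\,t\bigl(x^{1/2}+x^{3/2}(n+t)\bigr)\lesssim g^2M_tL_t .
\]

Third, (\ref{rate}) gives $|q_{t'}-q_t|\lesssim gM_t(k+1)$. Replacing $q_{t'}$ by $q_t$ again costs $O(g^2M_tL_t)$.

We now apply (\ref{contact}), whose error is integrable in $t$, and find
\begin{gather*}
\frac{dq_t}{dt}=-\theta_tq_t+e_t,\qquad \int_0^j|e_t|\,dt\lesssim g^2jM_jL_j,\\
\theta_t=g\sum_{k\ge1}(z^k+1_{k\le t})K_{\infty k}.
\end{gather*}
Hence $q_j=\exp(-\theta j-B_j)+O(g^2jM_jL_j)$, where
\[
\theta=2g\sum_kz^kK_{\infty k}\lesssim gM,\qquad
B_j=g\sum_k\bigl((j-k)_+-jz^k\bigr)K_{\infty k}.
\]
Splitting the last sum at $k=j$ gives $|B_j|\lesssim gL(1+\alpha j)^2$. Shifting the index $j$ shows that $\sum_jz^jB_j=0$ exactly. Both $\theta j$ and $\theta j+B_j$ are non-negative and $O(gjM_j)$, so
\[
\bigl|e^{-\theta j-B_j}-e^{-\theta j}+B_j\bigr|\lesssim gjM_j|B_j| .
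\]
Summation over $j$ yields
\begin{equation}
\Ng=\frac{1}{e^{\alpha+\theta}-1}+O(g^2MLn^2).
\label{Ngr}
\end{equation}

\paragraph{The total number}
Now close $\omega$, use (\ref{duhamel}), and discard the whole exponent except $V$. For given line durations $j$ and $k$, the time $t$ ranges over an interval of length $j$ for both kinds of contact. By (\ref{contact}) and (\ref{sums}), the retained terms sum to
\[
2g\sum_{j,k}jz^{j+k}K_{jk}+O\bigl(g^2M(x^{-3}+n^2)\bigr).
\]

A discarded diagram of total duration $\mathcal T$ carries the weight $z^{\mathcal T}$. The position of the origin of $\omega$ gives a further factor of at most $\mathcal T$. In shape (A), label the two remaining lines so that $j\le k$. The second contact ranges over a time of at most $2k$, so the total is at most a constant times
\[
g^2\sum_{j,k,l}(l+k)k\,z^{j+k+l}d_ld_jS_k
\lesssim g^2\bigl\{ML(x^{-3}+n^2)+M^2(x^{-3}\ln(2+n)+n^3)\bigr\}.
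\]
Shape (B) with $t_2\ge\frac12$ gives
\[
g^2\sum t_2t_4\,z^{t_2+t_3+t_4}d_{t_2}d_{t_3}S_{t_4}\lesssim g^2ML(x^{-3}+n^2).
\]
On a closed path, $t_1=t_2=s<\frac12$ can occur through a \emph{later} meeting of the same pair, but only if the origin of $\omega$ lies on one of the two short lines. Its position then gives a factor $O(s)$ in place of $\mathcal T$. Since $\int_0^{1/2}s\,d_s\,ds\lesssim1$, the same bound holds. Altogether,
\begin{equation}
N=N^0(\alpha)-2g\sum_{j,k}jz^{j+k}K_{jk}+O(\mathcal E),\qquad
\mathcal E=g^2(MLx^{-3}+M^2n^3).
\label{Ntot}
\end{equation}

Suppose now that $\delta=gMn$ is small, and let $\alpha_0=\ln(1+1/\Ng)$. Equation (\ref{Ngr}) gives $\alpha_0=\alpha+\theta+O(g^2ML)$. Insert this in (\ref{Ntot}) and expand about $\alpha_0$. By (\ref{sums}), the quadratic term of $N^0$ and the changes in the terms linear in $g$ are all $O(\mathcal E)$. Thus
\begin{equation}
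N=N^0(\alpha_0)+J+O(\mathcal E),
\label{eos}
\end{equation}
where $J=2g\sum_{j,k}jz^{j+k}(S_jK_{\infty k}-K_{jk})$, now with $z=e^{-\alpha_0}$. By (\ref{K}),
\begin{equation}
J=\frac{4a}{\Lambda}(\lambda x)^{3/2}\sum_{j,k\ge1}jz^{j+k}(S_jS_k)^{1/2}\bigl(S_j^{1/2}-S_{j+k}^{1/2}\bigr).
\label{J}
\end{equation}
Since $0<S_jK_{\infty k}-K_{jk}\le(S_j-1)K_{\infty k}$, we have $0<J\lesssim gMx^{-3}$. Termwise differentiation gives the same upper bound for $|T\partial_TJ|$ at fixed $z$.

\paragraph{The temperature $T_\kp$}
Fix $\alpha_0=\ln(1+1/\nu)$. The temperature $T_*$ solves $N^0(\alpha_0,T_*)=N$, and lies between $0.7T_0$ and $1.4T_0$ for large $N$. For $T\asymp T_0$,
\begin{equation}
D\equiv T\partial_TN^0=\sum_{j\ge1}z^jS_j\sum_i\frac{j\lambda_ix}{e^{j\lambda_ix}-1}\asymp x^{-3},
\label{D}
\end{equation}
and $T\partial_TD=O(x^{-3})$.

We must check that $T_\kp$ lies where (\ref{eos}) applies. Write $N(\alpha,T)$ for the interacting mean number, which decreases with $\alpha$, and put $W=\nu+N/\nu$. For $\alpha_0/2\le\alpha\le2\alpha_0$, Eqs.~(\ref{Ngr}) and (\ref{Ntot}) give
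\[
N(\alpha,T)=N^0(\alpha,T)+O(\delta W),\qquad \Ng=\frac{1+O(\delta)}{e^\alpha-1},
\]
while $-\alpha\partial_\alpha N^0\asymp W$. Consider the temperature interval on which $|N^0(\alpha_0,T)-N|\le c'W$, with $c'$ a small constant and $\delta\ll c'$. There the equation $N(\alpha,T)=N$ has a unique root $\alpha$, which is continuous in $T$ and lies in the range above. It gives $\Ng>\nu$ at the cold end of the interval and $\Ng<\nu$ at the hot end, so $\Ng=\nu$ somewhere between.

There is no solution between the hot end and $2T_0$. Indeed, (\ref{ginibre}) gives $\Ng\le1/(e^\alpha-1)$ for $\alpha>0$, so $\Ng=\nu$ forces $\alpha\le\alpha_0$. The mean number would then be at least $N(\alpha_0,T)$, which exceeds $N$.

We may therefore solve (\ref{eos}) for $T$ by expanding about $T_*$. This gives our main result. \emph{There is a constant $c>0$, depending only on the $\lambda_i$ and $C_v$, with the following property. Let $N\ge1/c$ and $1\le\nu=\kp N\le N/2$, and put $M=1+\nu N^{-1/2}$ and $L=\nu^{1/2}+\nu^2N^{-1/2}$. If $\nu Ma/\Lambda\le c$, then}
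\begin{equation}
\frac{T_\kp}{T_*}=1-\frac JD+O\!\left(\frac{a^2}{\Lambda^2}\Bigl(ML+\frac{M^2\nu^3}{N}\Bigr)\right).
\label{main}
\end{equation}
\emph{Here $J$ and $D$ are the sums (\ref{J}) and (\ref{D}), with $z=\nu/(\nu+1)$ and with $x$ and $\Lambda$ taken at $T_*$.}

\paragraph{Expansion for large $N$}
Let $\eps=\alpha_0/x$ be the rescaled chemical potential of the ideal gas. We assume that $\eps$ is bounded above and let the constants depend on the bound. Define
\begin{equation}
F(u)=\prod_i\Bigl(\frac{\lambda_i}{1-e^{-\lambda_iu}}\Bigr)^{1/2},\qquad
\Phi(\eps)=\int_0^\infty\bigl(e^{-\eps u}F(u)-u^{-3/2}\bigr)\,du .
\label{Phi}
\end{equation}
Since $\sum_i\lambda_i=3$, we have $F(u)=u^{-3/2}(1+\frac34u+O(u^2))$. With $\sigma_k=x^{3/2}F(kx)$, Eq.~(\ref{J}) becomes $J=(4a/\Lambda)(\lambda x)^{-3}Y$, where
\[
Y=\sum_kz^k\sigma_k\Psi_k,\qquad \Psi_k=\sum_jjz^j\sigma_j(\sigma_j-\sigma_{j+k}).
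\]

Subtract $u^{-3/2}+(\frac34-\eps)u^{-1/2}e^{-u}$ from $e^{-\eps u}F(u)$. The difference has bounded variation uniformly in $\eps$, so its sum over $u=kx$ equals $x^{-1}$ times its integral, up to $O(1)$. The subtracted terms are summed using $\sum_kk^{-1/2}e^{-kx}=\sqrt{\pi/x}+\z(\frac12)+O(x)$. This gives
\begin{equation}
\sum_kz^k\sigma_k=\z(\tfrac32)+\Phi(\eps)x^{1/2}+(\tfrac34-\eps)\z(\tfrac12)x+O(x^{3/2}).
\label{A}
\end{equation}

For $j,k\le1/x$, expand the summand of $\Psi_k$ to first order in $x$. The remainder is $O(x^2k/\sqrt{j(j+k)})$. The terms with $j>1/x$ contribute $O(x^2k)$, both to $\Psi_k$ and to the two expanded series. Hence, for $k\le1/x$,
\[
\Psi_k=\z(2)-G_k+x\bigl[(\tfrac32-\eps)H_k+(\tfrac34-\eps)kG_k\bigr]+O(x^2k|\ln x|),
\]
with
\[
G_k=\sum_j\frac{1}{j^{1/2}(j+k)^{3/2}}\lesssim\frac1k,\qquad
H_k=\sum_j\Bigl(\frac1j-\frac{1}{\sqrt{j(j+k)}}\Bigr)\lesssim\ln(1+k).
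\]
The sequence $\Psi_k$ increases to $\Psi_\infty=\z(2)+O(x|\ln x|)$. Thus $\Psi_k-\z(2)=O(x|\ln x|)$ for all $k>1/x$, and in that range $\sum z^k\sigma_k\lesssim x^{1/2}/\eps$.

Now sum $z^k\sigma_k(\Psi_k-\z(2))$, using $z^k\sigma_k=k^{-3/2}[1+(\frac34-\eps)kx+O(k^2x^2)]$ for $k\le1/x$. The terms in $kG_k$ cancel. Adding $\z(2)$ times (\ref{A}), we obtain
\begin{multline*}
Y=\z(2)\z(\tfrac32)-G+\z(2)\Phi(\eps)x^{1/2}\\
+\bigl[(\tfrac32-\eps)H+(\tfrac34-\eps)\z(2)\z(\tfrac12)\bigr]x+O(\eps^{-1}x^{3/2}|\ln x|),
\end{multline*}
where $G=\sum_kk^{-3/2}G_k\simeq1.208$ and $H=\sum_kk^{-3/2}H_k\simeq4.108$. The double sums $2G$ and $-2H$ also occur in \cite{AT}. Termwise expansion of (\ref{D}) gives
\[
(\lambda x)^3D=3\z(3)+3\z(2)(1-\eps)x+O(x^2|\ln x|).
\]
Finally, $x^{1/2}/\Lambda=1/(\sqrt{2\pi}\,\ell)$, so that
\begin{equation}
-\frac JD=c_1\frac a\Lambda-\frac{4\z(2)\,\Phi(\eps)}{3\sqrt{2\pi}\,\z(3)}\,\frac a\ell
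+c_\times(\eps)\,\frac{ax}{\Lambda}+O\!\left(\frac{a\,x^{3/2}|\ln x|}{\Lambda\,\eps}\right),
\label{expansion}
\end{equation}
with the coefficients
\begin{align*}
c_1&=-\frac{4}{3\z(3)}\bigl(\z(2)\z(\tfrac32)-G\bigr)\simeq-3.426,\\
c_\times(\eps)&=-\frac{4}{3\z(3)}\bigl[(\tfrac32-\eps)H+(\tfrac34-\eps)\z(2)\z(\tfrac12)\bigr]-c_1\frac{\z(2)}{\z(3)}(1-\eps)\\
&\simeq-0.15-2.80\,\eps .
\end{align*}
When $\eps\asymp1$, we have $M\asymp1$, $L\asymp x^{-1/2}$ and $T_*=T_0(1+O(x))$. Equations (\ref{main}) and (\ref{expansion}) then reduce to (\ref{headline}).

For an isotropic trap, the substitution $q=e^{-u}$ turns (\ref{Phi}) into an analytically continued beta integral,
\begin{equation}
\Phi(\eps)=-2\sqrt\pi\,\frac{\Gamma(\eps)}{\Gamma(\eps-\frac12)}=\frac1\eps-2(1-\ln2)+O(\eps).
\label{iso}
\end{equation}
For a general trap, $\Phi(\eps)=\lambda^{3/2}/\eps+\Phi_0+O(\eps)$, with
\[
\Phi_0=\int_0^\infty\bigl(F(u)-\lambda^{3/2}-u^{-3/2}\bigr)\,du .
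\]
Up to scaling, $\Phi$ is the function that determines the spectrum of two trapped atoms with a zero-range interaction \cite{Busch,IC}. The closed forms of \cite{IC} for axially symmetric traps can therefore be used here.

\section{Discussion of results and conclusions}

Equation (\ref{main}) contains both known limits. At $a=0$ it returns $T_*$, the quantity expanded in \cite{Noronha}. The leading term of (\ref{expansion}) is the shift of \cite{GPS}, with the same double sum for $c_1$ as in \cite{AT}. As one would expect, $J$ has the Hartree-Fock form with exact oscillator levels, and (\ref{main}) bounds everything that this form omits. Since $J>0$, a sufficiently weak repulsion lowers $T_\kp$ for every trap shape and every $\kp$ covered.

The origin of the cross term can be read from (\ref{A}). The sum there is $\Lambda^3$ times the gas density averaged over the ground state. It differs from the bulk value $\z(\frac32)$ at relative order $\Lambda/\ell\sim N^{-1/6}$, whereas finite size changes the total number only at relative order $N^{-1/3}$. The interaction acts on this local density, and so produces a term $(a/\Lambda)(\Lambda/\ell)=a/\ell$. The product of the two shifts in (\ref{classic}) appears one order later, with a coefficient $c_\times$ that is independent of the anisotropy.

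For $\eps\asymp1$, the remainder in (\ref{main}) is of order $(a/\Lambda)^2N^{1/6}$. It is small compared with $a/\ell$ when $a/\Lambda\ll N^{-1/3}$, that is, whenever the interaction shift is small compared with the leading finite-size shift. The term in $c_\times$ is resolved when $a/\Lambda\ll N^{-1/2}$. In the range
\[
N^{-1/2}\ln N\ll a/\Lambda\ll N^{-1/3},
\]
the cross term is both controlled and, away from the zero of $\Phi$, larger than the second-order finite-size term $x_0^2\ln x_0$ of \cite{Noronha}. There, higher-order ideal-gas corrections cannot consistently be used without it.

Take an isotropic trap, for which the bulk interaction shift is $-1.326\,N^{1/6}a/\ell$. By (\ref{iso}), the cross term equals $+1.456\,a/\ell$ at $\eps=1$, vanishes at $\eps=\frac12$, and equals $-1.909\,a/\ell$ at $\eps=\frac14$. For $N=10^5$ these points correspond to ground state fractions between about $0.04\%$ and $0.17\%$. Over this narrow range the cross term goes from reducing the bulk shift by $16\%$ to increasing it by $21\%$. For small $\eps$ it is
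\[
\bigl(0.447-0.728\,x\kp N+O(\eps)\bigr)\,\frac a\ell .
\]
The second contribution is the self-interaction of the ground state atoms. The first is independent of both $N$ and $\kp$, so it survives a linear extrapolation to zero condensate number. At weak coupling, a differential measurement in $a$ thus retains a finite-size contribution of relative order $N^{-1/6}$.

The result has definite limits. The expansion around free loops needs $\alpha>0$, which near the onset requires roughly $4\z(\frac32)\,\nu a/\Lambda<1$. For a threshold of a hundred ground state atoms this means $a/\Lambda$ below about $10^{-3}$, the nearly ideal regime reached with Feshbach resonances \cite{Roati}. Most of the data of \cite{Smith} lie outside it, and we make no claim about them. For macroscopic $\kp$, Eq.~(\ref{main}) is informative only at extremely weak coupling, and for $\nu\gtrsim N^{1/2}$ the slope it gives is specific to the grand canonical ensemble. We have not computed the constants in the error bounds, and strict hard cores are excluded.

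It remains to follow the cross term to stronger coupling. Its ratio to the $a^2$ term of \cite{AT} is of order $\Lambda^2/(a\ell)$, apart from a logarithm. This suggests that the finite-size and wide-trap descriptions meet at $a/\Lambda\sim N^{-1/6}$, where a non-perturbative treatment of the lowest modes will be needed.

\end{document}
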